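\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amssymb,amsmath,amsthm,mathtools,bbm}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{rems*}{Remarks}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\eps}{\varepsilon}
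\newcommand{\one}{\mathbbm{1}}

\begin{document}

\title{The moments of the Rosser--Iwaniec sieve weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of magnitude of the integer moments of the $\beta$-sieve weights for every $\beta\ge2$. When the primes below $z$ are sifted, the $k$-th moment has the expected size $1/\log z$ if and only if $\beta$ exceeds a threshold $\beta_k$, where $2<\beta_2<3.71$ and $\beta_k\sim e2^{k-1}$. For the linear sieve we show that the mean square is $\gg(\log z)^{-3/4}$. This rules out a suggestion of Friedlander and Iwaniec, and confirms a prediction of Granville, Koukoulopoulos and Maynard.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{$\beta$-sieve} of Rosser and Iwaniec \cite{rosser,opera} is defined as follows. Fix $s\ge\beta\ge2$, let $z$ be large, and put $D=z^s$. Let $\DD^+$ be the set of products $p_1\cdots p_r$ of primes $z>p_1>\dots>p_r$, with $r\ge0$, such that
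\begin{equation}\label{rosser}
p_1\cdots p_j\cdot p_j^{\beta}<D
\end{equation}
for all odd $j\le r$. Define $\DD^-$ in the same way using the even $j\le r$. The sieve weights are
\[
\theta^\pm(n)\coloneqq\sum_{d|n}\lambda_d^\pm,\qquad\text{where}\quad \lambda_d^\pm\coloneqq\mu(d)\one\{d\in\DD^\pm\}.
\]
They bound the indicator of the integers with no prime factor below $z$ from above and from below. The choice $\beta=2$ gives the \emph{linear sieve}, which is optimal for sieve problems of dimension one.

Classical sieve theory concerns the mean value of $\theta^\pm$. Arguments that involve a variance or H\"older's inequality also require bounds for
\[
M_k^\pm(x)\coloneqq\frac1x\sum_{n\le x}|\theta^\pm(n)|^k
\qquad\text{and}\qquad
W^\pm\coloneqq\sum_d d\,\bigg(\sum_{\ell\equiv0\ (\mathrm{mod}\ d)}\frac{\lambda_\ell^\pm}{\ell}\bigg)^2 .
\]
If the weights resemble the indicator that they approximate, one should have
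\begin{equation}\label{expected}
M_k^\pm(x)\ll\frac1{\log z}\qquad\text{and}\qquad W^\pm\ll\frac1{\log z}.
\end{equation}

Estimates of this type go back to Friedlander \cite{fried-short,fried-moments}. Friedlander and Iwaniec \cite[Chapter 6]{opera} proved mean square bounds for suitably large $\beta$, and used them to find integers with at most $19$ prime factors in almost all very short intervals; see also Friedlander's recent note \cite{fried-new}. Matom\"aki \cite{matomaki} reduced $19$ to $2$. Her proof needs both the strength of the linear sieve and the bounds \eqref{expected} with $k=2$, so she sifts the small primes separately with $\beta=30$. As she reports in \cite[Section 2]{matomaki}, it is suggested in \cite[between Corollary 6.28 and Proposition 6.29]{opera} that such mean square bounds could be proved for the linear sieve alone. Our first result shows that they are false.

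\begin{theorem}\label{linear}
Let $\beta=2$, and fix $s\ge2$ and $\eps>0$. For large $z$ and all $x\ge D^{1+\eps}$, we have
\[
M_2^\pm(x)\gg(\log z)^{-3/4}\qquad\text{and}\qquad W^\pm\gg(\log z)^{-3/4}.
\]
\end{theorem}

For weights of Selberg type, the even moments are well understood. Granville, Koukoulopoulos and Maynard \cite{gkm} proved that the $2k$-th moment of $\sum_{d|n,\,d\le R}\mu(d)(1-\frac{\log d}{\log R})^A$, where $A\ge0$ is an integer, has order $(\log R)^{\mathcal E}$ with
\[
\mathcal E=\max\Big\{\binom{2k}{k}-2k(A+1),\,-1\Big\}.
\]
So the behaviour changes at a threshold value of the smoothing parameter $A$. They predicted an analogous phenomenon for the $\beta$-sieve. Our main result establishes it.

\begin{theorem}\label{main}
For each integer $k\ge2$ there are a number $\beta_k>2$ and a continuous, strictly decreasing function $E_k\colon[2,\infty)\to\R$ with $E_k(\beta_k)=-1$ such that the following holds. Fix $s\ge\beta\ge2$. For large $z$ and all $x\ge D^{k+1}$,
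\[
M_k^\pm(x)\asymp
\begin{cases}
(\log z)^{-1}&\text{if }\beta>\beta_k,\\
(\log z)^{-1}\log\log z&\text{if }\beta=\beta_k,\\
(\log z)^{E_k(\beta)}&\text{if }\beta<\beta_k.
\end{cases}
\]
When $k=2$, the same estimates hold for $W^\pm$.
\end{theorem}

We can also locate the thresholds.

\begin{theorem}\label{threshold}
We have $2<\beta_2\le3+1/\sqrt2$. Moreover,
\[
\beta_k=c_k+O\big(\sqrt{k2^k}\big),\qquad\text{where}\quad c_k\coloneqq\min_{a>0}\frac{(1+e^{a/k})^k}{a}=e2^{k-1}\big(1+O(1/k)\big),
\]
with absolute implied constants.
\end{theorem}

Here is an outline of the argument. If $n$ has least prime factor $q<z$, then $|\theta^\pm(n)|$ counts certain divisors of $n$ that are close to $D$. Hence the $k$-th moment is a sum over $k$-tuples of such divisors. We read the prime factors of a tuple in increasing order, with $\log\log p$ as time. Each prime divides one of $2^k-1$ possible subcollections of the tuple, so the tuple becomes a Markov process driven by $2^k-1$ Poisson clocks. The conditions \eqref{rosser} say that this process stays above a barrier.

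Put $L=\log z/\log q$. The total weight of all tuples is about $L^{2^k-1}$. Staying above the barrier has probability about $L^{-\nu}$ for some exponent $\nu$, and making all $k$ divisors close to $D$ costs a further factor $L^{-k}$. The three cases of Theorem \ref{main} arise from comparing $2^k-1-k-\nu$ with $-1$. The cost $L^{-k}$ is incorrect for tuples whose entries satisfy a multiplicative relation, and we control those by induction on $k$.

When $k=2$, each divisor collects primes at twice the usual rate. This is exactly the rate needed to keep pace with the barrier of the linear sieve. Two independent divisors would then be at the critical exponent already. Their common prime factors make them positively correlated, and this gives the power of $\log z$ in Theorem \ref{linear}.

\begin{rems*}
(a) The proof shows which integers dominate $M_k^\pm$. If $\beta>\beta_k$, they have no prime factor below a small power of $z$. If $\beta<\beta_k$, their least prime factor $q$ is bounded. If $\beta=\beta_k$, each of about $\log\log z$ unit ranges for $\log\log q$ contributes the same order of magnitude.

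\medskip

(b) Theorem \ref{linear} is a real obstruction in short intervals. For $\beta=2$ the weight $\theta^+$ is non-negative and has mean value $O(1/\log z)$. Its sum over $H$ consecutive integers therefore has mean $O(H/\log z)$, while the diagonal terms alone make its mean square $\gg H(\log z)^{-3/4}$. So the variance exceeds the square of the mean whenever $H=o((\log z)^{5/4})$. The results of \cite{matomaki} are not affected, since they use different weights.

\medskip

(c) The function $E_k$ is defined through the Markov process described above. We have no closed formula for it, or for $\beta_2$.
\end{rems*}

\section{Notation and basic estimates}\label{sec:notation}

We write $X\ll Y$ or $X=O(Y)$ if $|X|\le CY$ for a constant $C$, and $X\asymp Y$ if $X\ll Y\ll X$. Constants may depend on $k$, $\beta$ and $s$ unless we say otherwise. The letters $p$ and $q$ denote primes, $P^-(n)$ is the least prime factor of $n$, and $\omega(n)$ is the number of its distinct prime factors. For a tuple $\bd=(d_1,\dots,d_k)$, we write $[\bd]$ for the least common multiple of its entries. From now on $k\ge1$ and
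\[
m\coloneqq2^k-1 .
\]
Besides Mertens' estimates and the Prime Number Theorem, we use the standard bound \cite[Chapter III.6]{tenenbaum}
\begin{equation}\label{rough}
\#\{n\le X:P^-(n)\ge Y\}\asymp X/\log Y\qquad(X\ge Y^2\ge4).
\end{equation}

\begin{definition}
A \emph{state} is a pair $\sigma=(y,\eta)\in\R^k\times\{0,1\}^k$. Its size and its margin are
\[
|\sigma|\coloneqq\max_iy_i,\qquad \xi(\sigma)\coloneqq\min_i(y_i-\eta_i)-(\beta-1).
\]
Attach an independent Poisson clock of rate $1$ to each non-empty $I\subseteq\{1,\dots,k\}$. The right-continuous process $(\sigma_u)_{u\ge0}$ evolves as follows. When clock $I$ rings, $(y_i,\eta_i)$ is replaced by $(y_i+1,1-\eta_i)$ for each $i\in I$. Between rings, $dy_i/du=-y_i$. We put
\[
\tau\coloneqq\inf\{u\ge0:\xi(\sigma_u)\le0\},
\]
and write $\P_\sigma$ and $\E_\sigma$ for probability and expectation when $\sigma_0=\sigma$. Finally, $\sigma_*$ is the state with $y_i=\beta$ and $\eta_i=0$ for all $i$.
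\end{definition}

Each $y_i$ is an Ornstein--Uhlenbeck process of Dickman type, as in \cite{dickman}. We record three immediate facts. A ring never decreases $y_i-\eta_i$. If $\xi(\sigma)\ge0$, then every $y_i\ge1$. For fixed clocks, increasing the initial $y_i$ cannot decrease $\tau$.

\begin{proposition}\label{survival}
There are constants $\nu=\nu_k(\beta)\ge0$, $A,K\ge2$ and $\delta\in(0,1)$ with the following properties. Let $\CK\coloneqq\{\sigma:\xi(\sigma)\ge\delta,\ |\sigma|\le K\}$. For all $u\ge0$ and all $\sigma$ with $\xi(\sigma)>0$,
\begin{align}
\P_\sigma(\tau>u)\le\E_\sigma\big[|\sigma_u|^A\one\{\tau>u\}\big]&\ll|\sigma|^Ae^{-\nu u},\label{surv-up}\\
\P_{\sigma_*}(\tau>u,\ \sigma_u\in\CK)&\gg e^{-\nu u}.\label{surv-low}
\end{align}
The constants $A,K,\delta$ and the implied constants can be taken uniform for bounded $\beta$.
\end{proposition}

\begin{proof}
We combine a Harnack inequality with a Lyapunov function, as is usual in the study of quasi-stationary distributions (see \cite{qsd}). Write $f_\sigma(u)=\P_\sigma(\tau>u)$ and $f=f_{\sigma_*}$. We first claim that, for $0<\delta'\le1\le K'$,
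\begin{equation}\label{harnack}
f_\sigma(u+1)\gg_{\delta',K'}f_{\sigma'}(u)\qquad\text{whenever }\xi(\sigma)\ge\delta'\text{ and }|\sigma'|\le K'.
\end{equation}
While $y_i-\eta_i\le\beta$, this quantity decreases at rate at most $\beta+1$. Hence $\tau>h\coloneqq\delta'/(2\beta+2)$, whatever the clocks do. Let $N=\lceil e(K'+\beta+1)\rceil$. Suppose that each clock $\{i\}$ rings $N$ or $N+1$ times in $[0,h]$, whichever makes $\eta_i$ agree with $\sigma'$, and that there is no other ring in $[0,1]$. This has probability $\gg_{\delta',K'}1$, and it forces $y_i\ge K'+\beta+1$ throughout $[h,1]$. The Markov property and monotonicity give \eqref{harnack}. In particular, there is $c_0\in(0,1)$ with
\[
f(u+1)\ge c_0f(u)\qquad(u\ge0).
\]

If there are $N'$ rings in $[0,1]$, then $|\sigma_1|\le|\sigma|/e+N'$. So for every $A\ge1$ we have
\begin{equation}\label{lyapunov}
\E_\sigma|\sigma_1|^A\le2^{-A}|\sigma|^A+C_A .
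\end{equation}
Choose $A\ge2$ with $2^{-A}\le c_0/4$, and then $K_1$ with $C_A\le c_0K_1^A/4$. We show by induction on the integer $n\ge0$ that, for a suitable $B\ge1$,
\begin{equation}\label{start}
f_\sigma(n)\le B|\sigma|^Af(n).
\end{equation}
The case $n=0$ is trivial. If $|\sigma|\le K_1$, the bound follows from \eqref{harnack}. If $|\sigma|>K_1$, the inductive hypothesis gives
\[
f_\sigma(n)\le Bf(n-1)\,\E_\sigma|\sigma_1|^A\le\tfrac12c_0B|\sigma|^Af(n-1)\le B|\sigma|^Af(n).
\]

Next let $G_\sigma(u)=\E_\sigma[|\sigma_u|^A\one\{\tau>u\}]$. By \eqref{lyapunov} and \eqref{start},
\[
\frac{G_\sigma(n)}{f(n)}\le\frac14\cdot\frac{G_\sigma(n-1)}{f(n-1)}+O(|\sigma|^A).
\]
Hence $G_\sigma(n)\ll|\sigma|^Af(n)$. Since $G_\sigma(u)\ll G_\sigma(\lfloor u\rfloor)$, we deduce that
\begin{equation}\label{G}
G_\sigma(u)\ll|\sigma|^Af(u)\qquad(u\ge0).
\end{equation}

Put $\delta=c_0/(2m)$. From a state with $\xi<\delta$, the process dies unless some clock rings within time $\delta$. Therefore
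\[
c_0f(u)\le f(u+1)\le\P_{\sigma_*}\big(\tau>u,\ \xi(\sigma_u)\ge\delta\big)+\tfrac12c_0f(u).
\]
By \eqref{G} and Markov's inequality, for large $K$ we obtain
\begin{equation}\label{good}
\P_{\sigma_*}(\tau>u,\ \sigma_u\in\CK)\ge\tfrac14c_0f(u).
\end{equation}

Now \eqref{start} and \eqref{G} give $f(n+n')\ll f(n)f(n')$, while \eqref{good} and \eqref{harnack} give the reverse bound. Fekete's lemma, applied in both directions, shows that $f(n)\asymp e^{-\nu n}$ for some $\nu\ge0$. The proposition follows from \eqref{G} and \eqref{good}.
\end{proof}

We next transfer these estimates to the primes. Let $g$ be either of the two multiplicative functions on the squarefree integers given by
\[
g(p)=1/p\qquad\text{or}\qquad g(p)=1/p+2/p^2 .
\]

\begin{definition}
For $\log2\le t\le T$, let $\CT(t,T)$ be the set of $k$-tuples of squarefree integers all of whose prime factors satisfy $t<\log p\le T$. The \emph{path} of $\bd\in\CT(t,T)$ starting at $(y,\eta)$ is the family of states $\sigma(w)$, $t\le w\le T$, given by
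\[
wy_i(w)=ty_i+\sum_{p|d_i,\ \log p\le w}\log p,\qquad \eta_i(w)\equiv\eta_i+\#\{p|d_i:\log p\le w\}\pmod2 .
\]
A path is also determined by $\bd$ and its end $\sigma(T)$. It is \emph{admissible} if $\xi(\sigma(w))\ge0$ for all $w$.
\end{definition}

\begin{proposition}\label{transfer}
\begin{itemize}
\item[(i)] Let $\xi(\sigma)\ge0$. The sum of $g([\ba])$ over those $\ba\in\CT(t,T)$ whose path from $\sigma$ is admissible is $\ll|\sigma|^A(T/t)^{m-\nu}$.
\item[(ii)] There is a constant $t_0$ such that, for $t_0\le t\le T$, some set $\CB\subseteq\CT(t,T)$ has the following properties. First, $\sum_{\ba\in\CB}g([\ba])\gg(T/t)^{m-\nu}$. Second, for all $\ba\in\CB$ and $y\in[\beta+\frac12,\beta+1]^k$, the path of $\ba$ from $(y,0)$ satisfies
\[
w\,\xi(\sigma(w))\ge1\quad(t\le w\le T),\qquad \xi(\sigma(T))\ge\delta/2,\qquad|\sigma(T)|\le K+2 .
\]
\end{itemize}
\end{proposition}

\begin{proof}
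In (i) we may also assume that $t\ge t_0$, by summing trivially over the primes up to $e^{t_0}$.

Put $h_p=m^{-1}\log(1+mg(p))=1/p+O(1/p^2)$. By the Prime Number Theorem, there is a constant $v_0$ such that
\[
v(w)\coloneqq v_0+\sum_{\log p\le w}h_p\qquad\text{satisfies}\qquad e^{v(w)}=w+O(w^{-3}).
\]
The intervals $J_p=(v(\log p)-h_p,v(\log p)]$ with $t<\log p\le T$ partition $(v(t),v(T)]$. For $u\in J_p$ we have $e^u=\log p+O((\log p)^{-3})$.

Run the clocks on $(v(t),v(T)]$ and define a random tuple $\ba$ as follows. If some clock rings in $J_p$, and $I$ is the first to do so, then $p$ divides exactly the $a_i$ with $i\in I$. Otherwise $p\nmid[\ba]$. A given tuple occurs with probability
\begin{equation}\label{tuple-prob}
g([\ba])\prod_{t<\log p\le T}(1+mg(p))^{-1}\asymp g([\ba])(t/T)^m .
\end{equation}

Let $t_j=\min(e^jt,T)$ for $j\ge0$. Block $j$ is the union of the $J_p$ with $t_j<\log p\le t_{j+1}$. Call it \emph{bad} if it contains more than $t_j$ rings, or if one of its intervals $J_p$ contains two rings. The number of rings in a block is Poisson with bounded mean, and $\sum_{\log p>t_j}h_p^2\ll e^{-t_j}$. So block $j$ is bad with probability $O(e^{-t_j})$.

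Let $\tilde\sigma_u=(\tilde y(u),\tilde\eta(u))$ be the process driven by these clocks from time $v(t)$, and compare it with a path of $\ba$ that has the same initial $\eta$. The functions $\tilde Y_i(u)=e^u\tilde y_i(u)$ and $Y_i(w)=wy_i(w)$ are step functions, with jumps $e^u$ and $\log p$ respectively. Suppose that no block is bad. Then $\tilde\eta(v(w))=\eta(w)$ for all $w$, and $\tilde Y_i(v(w))-Y_i(w)$ varies by $O(\sum_jt_j\cdot t_j^{-3})=O(t^{-2})$, the sum being over the non-empty blocks. Also, at each point of $J_p$ the pair $(\tilde Y,\tilde\eta)$ equals its value at one of the endpoints. We have
\[
e^u\xi(\tilde\sigma_u)=\min_i\big(\tilde Y_i-(\beta-1+\tilde\eta_i)e^u\big),\qquad
w\,\xi(\sigma(w))=\min_i\big(Y_i-(\beta-1+\eta_i)w\big).
\]
For large $t_0$ this gives two implications, valid when no block is bad.
\begin{itemize}
\item[(a)] If $\tilde Y_i\ge Y_i+t/3$ initially for all $i$, and the path is admissible, then the process survives to time $v(T)$.
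\item[(b)] If $Y_i\ge\tilde Y_i+t/3$ initially for all $i$, then $w\,\xi(\sigma(w))\ge e^{v(w)}\xi(\tilde\sigma_{v(w)})+1$ for all $w$.
\end{itemize}

We prove (i). By (a) and \eqref{surv-up}, the probability that the path is admissible and no block is bad is $\ll|\sigma|^A(T/t)^{-\nu}$. If $j$ is the last bad block, we apply this bound from $t_{j+1}$ onwards, conditionally on the earlier rings. We have $\E|\sigma(w)|^{2A}\ll|\sigma|^{2A}$, because
\[
\E\exp\Big(\sum_{p|[\ba],\ \log p\le w}\frac{\log p}{w}\Big)\le\prod_{\log p\le w}\Big(1+O\Big(\frac{\log p}{pw}\Big)\Big)\ll1 .
\]
By the Cauchy--Schwarz inequality, the probability that the path is admissible and some block is bad is therefore
\begin{equation}\label{bad}
\ll|\sigma|^A(T/t)^{-\nu}\sum_{j\ge0}e^{\nu j}\exp(-e^jt/2)\ll e^{-t/2}|\sigma|^A(T/t)^{-\nu}.
\end{equation}
Together with \eqref{tuple-prob}, this proves (i).

For (ii), start the process at $\sigma_*$. By \eqref{surv-low}, with probability $\gg(T/t)^{-\nu}$ it survives to time $v(T)$ and ends in $\CK$. All moments of $|\tilde\sigma_u|$ are bounded uniformly in $u$, by \eqref{lyapunov}. So the argument for \eqref{bad}, with \eqref{surv-up} applied at the end of a bad block, shows that survival with some bad block has probability $\ll e^{-t/2}(T/t)^{-\nu}$. This is negligible for large $t_0$. Let $\CB$ be the set of tuples that arise when the process survives, ends in $\CK$, and meets no bad block. The first property of $\CB$ follows from \eqref{tuple-prob}. The second follows from (b) and the bound $Y_i(T)\le\tilde Y_i(v(T))+t+O(t^{-2})$.
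\end{proof}

\section{Main reduction}\label{sec:reduction}

Fix one of the two signs and drop it from the notation. Call an index $j\ge1$ \emph{constrained} if \eqref{rosser} is imposed at $j$. For a prime $q<z$, let
\[
\CA(q)\coloneqq\{d\in\DD:P^-(d)>q,\ dq\notin\DD\},
\]
where $P^-(1)=\infty$. For $d\in\DD$ with $P^-(d)>q$, the condition $dq\notin\DD$ says that $\omega(d)+1$ is constrained and that $dq^{\beta+1}\ge D$. Let $\sigma^\circ$ be the state with every $y_i=s$, and with every $\eta_i=0$ for the upper sieve and every $\eta_i=1$ for the lower sieve.

\begin{lemma}\label{chains}
\begin{itemize}
\item[(i)] If $P^-(n)=q<z$, then $|\theta(n)|=\#\{d\in\CA(q):d|n\}$.
\item[(ii)] If $\bd\in\CA(q)^k$, then the path of $\bd$ on $[\log q,\log z]$ that ends at $\sigma^\circ$ is admissible, and it starts at a state of size at most $\beta+1$.
\item[(iii)] Let $\bd\in\CT(\log q,T)$ with $T<\log z$. Suppose that each $\omega(d_i)+1$ is constrained, that $y_i\coloneqq\log(D/d_i)/\log q\le\beta+1$, and that the path of $\bd$ from $(y,0)$ satisfies $w\,\xi(\sigma(w))\ge1$ throughout. Then $\bd\in\CA(q)^k$.
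\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is the classical identity behind the sieve. Pair $d$ with $dq$ in the sum defining $\theta(n)$. Since $dq\in\DD$ implies $d\in\DD$, only the $d\in\CA(q)$ remain, and $\mu$ is constant on $\CA(q)$.

For (ii) and (iii), consider one entry $d=p_1\cdots p_r$ with $p_1>\dots>p_r$, so that $r+1$ is constrained. Suppose that exactly $j$ of these primes have $\log p>w$. In both cases we then have
\[
wy(w)=\log\frac{D}{p_1\cdots p_j},
\]
and $\eta(w)=1$ exactly when $j\equiv r+1\pmod2$.

In (ii), if $j$ is constrained then \eqref{rosser} gives $wy(w)>\beta\log p_j>\beta w$. If $j=0$ then $wy(w)\ge\beta w$, because $D\ge z^\beta$. In the remaining case $\eta(w)=0$, and $D/(p_1\cdots p_{j-1})>p_j^\beta$ because $j-1$ is constrained or zero. Hence $wy(w)>(\beta-1)w$. So the path is admissible, and $y(\log q)\le\beta+1$ because $dq^{\beta+1}\ge D$.

In (iii), letting $w$ increase to $\log p_j$ gives \eqref{rosser} for each constrained $j\le r$. Thus $d\in\DD$, and the other hypotheses say that $dq\notin\DD$.
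\end{proof}

We now define
\begin{equation}\label{gamma}
\gamma_k(\beta)\coloneqq2^k-1-k-\nu_k(\beta),\qquad E_k(\beta)\coloneqq\max_{1\le j\le k}\gamma_j(\beta).
\end{equation}
The theorems will follow from three propositions.

\begin{proposition}\label{upper}
Suppose that $\gamma\ge\gamma_k$, and that $\gamma>\gamma_j$ for all $j<k$. For every prime $q<z$,
\[
\sum_{\bd\in\CA(q)^k}g([\bd])\ll_\gamma\Big(\frac{\log z}{\log q}\Big)^{\gamma}.
\]
\end{proposition}

\begin{proposition}\label{lower}
For each $\eps>0$ there are constants $q_0,c>0$ such that, for all primes $q\in[q_0,z^c]$,
\[
\sum_{\substack{\bd\in\CA(q)^k\\ q^3[\bd]\le D^{1+\eps}}}\frac1{[\bd]}\gg_\eps\Big(\frac{\log z}{\log q}\Big)^{\gamma_k}.
\]
\end{proposition}

\begin{proposition}\label{exponents}
\begin{itemize}
\item[(i)] Each $\gamma_k$ is continuous and strictly decreasing on $[2,\infty)$.
\item[(ii)] We have $\gamma_1(2)\le-2$, $\gamma_2(3+1/\sqrt2)\le-1$ and $\gamma_2(2)\ge-3/4$.
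\item[(iii)] We have $c_k=e2^{k-1}(1+O(1/k))$ and $E_k(c_k+1)<-1$. There is an absolute constant $C$ such that $\gamma_k(c_k-C\sqrt{k2^k})>-1$ for all large $k$.
\end{itemize}
\end{proposition}

These are proved in Sections \ref{sec:upper}, \ref{sec:lower} and \ref{sec:exponents}. Assuming them, we deduce the theorems.

Let $k\ge2$. By Proposition \ref{exponents}, the function $E_k$ is continuous and strictly decreasing, with $E_k(2)\ge-3/4$ and $E_k(c_k+1)<-1$. So it takes the value $-1$ at a unique point $\beta_k>2$, and Theorem \ref{threshold} follows from parts (ii) and (iii).

By Lemma \ref{chains}(i),
\[
S_k(q)\coloneqq\frac1x\sum_{\substack{n\le x\\P^-(n)=q}}|\theta(n)|^k=\frac1x\sum_{\bd\in\CA(q)^k}\#\Big\{n\le\frac{x}{q[\bd]}:P^-(n)\ge q\Big\}.
\]
Every $d\in\CA(q)$ satisfies $d\le D/q$ by Lemma \ref{chains}(ii), so that $q^3[\bd]\le D^{k+1}$. From \eqref{rough} and Propositions \ref{upper} and \ref{lower}, we obtain
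\begin{align}
S_k(q)&\ll_\gamma\frac1{q\log q}\Big(\frac{\log z}{\log q}\Big)^{\gamma}&&(q<z,\ x\ge D^{k+1}),\label{S-up}\\
S_k(q)&\gg_\eps\frac1{q\log q}\Big(\frac{\log z}{\log q}\Big)^{\gamma_k}&&(q_0\le q\le z^c,\ x\ge D^{1+\eps}),\label{S-low}
\end{align}
for every $k\ge1$ and every $\gamma$ allowed in Proposition \ref{upper}. We also have
\begin{equation}\label{W-low}
W\ge\sum_d\varphi(d)\bigg(\sum_{\ell\equiv0\ (\mathrm{mod}\ d)}\frac{\lambda_\ell}{\ell}\bigg)^2=\sum_{a,b}\frac{\lambda_a\lambda_b}{[a,b]}=\lim_{x\to\infty}M_2(x).
\end{equation}
Since $\gamma_2(2)\ge-3/4$, Theorem \ref{linear} follows from \eqref{S-low} with one fixed prime $q$, together with \eqref{W-low}.

For Theorem \ref{main}, we claim that
\begin{equation}\label{dominant}
\gamma_j<\gamma_k=E_k\quad\text{for all }j<k,\qquad\text{provided that }\beta\le\beta_k .
\end{equation}
Fix a large prime $q$ and take $x=D^{k+1}$. H\"older's inequality gives $S_j(q)^{k-1}\le S_1(q)^{k-j}S_k(q)^{j-1}$. Insert \eqref{S-low} on the left and \eqref{S-up} on the right, and let $z\to\infty$. Any $\gamma>E_k$ is allowed for $S_k$, so
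\[
(k-1)\gamma_j\le(k-j)\gamma_1+(j-1)E_k .
\]
As $\gamma_1\le-2<-1\le E_k$, this proves \eqref{dominant}.

If $\beta\le\beta_k$, we may therefore take $\gamma=\gamma_k=E_k$ in \eqref{S-up}. If $\beta>\beta_k$, we take any $\gamma\in(E_k,-1)$. By Mertens' estimates,
\[
\sum_{q<z}\frac1{q\log q}\Big(\frac{\log z}{\log q}\Big)^{\gamma}\asymp
\begin{cases}
(\log z)^{-1}&\text{if }\gamma<-1,\\
(\log z)^{-1}\log\log z&\text{if }\gamma=-1,\\
(\log z)^\gamma&\text{if }\gamma>-1,
\end{cases}
\]
and the same holds for the sum over $q_0\le q\le z^c$. The integers with $P^-(n)\ge z$ have $\theta(n)=1$, and they contribute $\asymp1/\log z$ by \eqref{rough}. This proves the estimates for $M_k(x)$. By \eqref{W-low}, it also proves the lower bounds for $W$.

It remains to bound $W$ from above. We have
\[
W=\sum_{a,b}\frac{\lambda_a\lambda_b}{[a,b]}\prod_{p|(a,b)}\Big(1+\frac1p\Big).
\]
This quadratic form is a tensor product over the primes $p<z$. In the variables $U=\lambda_1$ and $V=\lambda_1+\lambda_p$, its factor at $p$ is
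\[
\Big(1-\frac1p\Big)U^2+\frac{V^2}p+\frac{(V-U)^2}{p^2}\le\Big(1-\frac1p+\frac2{p^2}\Big)U^2+g(p)V^2,
\]
where $g(p)=1/p+2/p^2$. Inequalities between positive semidefinite forms are preserved by tensor products. Hence
\[
W\le\sum_{n}\theta(n)^2g(n)\prod_{p<z,\ p\nmid n}\Big(1-\frac1p+\frac2{p^2}\Big)\ll\frac1{\log z}+\sum_{q<z}\frac1{q\log q}\sum_{\bd\in\CA(q)^2}g([\bd]),
\]
where $n$ runs over the divisors of $\prod_{p<z}p$, and the second step uses Lemma \ref{chains}(i). Proposition \ref{upper} now gives the same upper bounds as for $M_2(x)$. This completes the proof of Theorem \ref{main}.

\section{Proof of Proposition \ref{upper}}\label{sec:upper}

For $\log2\le t\le T$ and a state $\sigma$ with $\xi(\sigma)\ge0$, define
\[
F_k(t,T;\sigma)\coloneqq\sum_{\bd}g([\bd])\,e^{-|\sigma(t)|}.
\]
Here the sum is over those $\bd\in\CT(t,T)$ whose path \emph{ending} at $\sigma$ is admissible, and $\sigma(t)$ is the start of that path. By Lemma \ref{chains}(ii), it suffices to find a constant $B$ such that
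\begin{equation}\label{F-bound}
F_k(t,T;\sigma)\le Be^{-|\sigma|}(T/t)^\gamma .
\end{equation}
We use induction on $k$ and, for each $k$, induction on $\lfloor\log(T/t)\rfloor$. Constants may depend on $\gamma$. We shall choose large constants $K_0$, $H\ge1$ and $B$, in that order.

We begin with a crude bound. A path of $\bb\in\CT(T',T)$ ending at $\sigma$ satisfies $|\sigma(T')|\ge(T/T')(|\sigma|-\omega([\bb]))$. So if $T/T'\le R$, then
\begin{equation}\label{crude}
F_k(T',T;\sigma)\le e^{-(T/T')|\sigma|}\prod_{T'<\log p\le T}\big(1+me^Rg(p)\big)\ll_Re^{-(T/T')|\sigma|}.
\end{equation}
This proves \eqref{F-bound} for $T\le e^Ht$, provided that $B$ is large in terms of $H$. From now on, suppose that $T>e^Ht$. For $t\le T'\le T$ we have
\begin{equation}\label{split}
F_k(t,T;\sigma)=\sum_{\bb}g([\bb])\,F_k\big(t,T';\sigma(T')\big),
\end{equation}
where the sum is over the $\bb\in\CT(T',T)$ with an admissible path ending at $\sigma$.

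Suppose first that $|\sigma|>K_0$, and take $T'=T/e$. The inductive hypothesis and \eqref{crude} give
\[
F_k(t,T;\sigma)\le B(T'/t)^\gamma F_k(T',T;\sigma)\ll B(T/t)^\gamma e^{-e|\sigma|}.
\]
This implies \eqref{F-bound} if $K_0$ is large enough. The choice of $K_0$ does not depend on $H$ or $B$.

Now suppose that $|\sigma|\le K_0$, and take $T'=e^{-H}T$. To each prime $p|[\bb]$ attach the vector $(\one\{p|b_i\})_{i\le k}$. Say that $\bb$ has \emph{full rank} if these vectors span $\R^k$. (Tuples of divisors are sorted by such spans in \cite{fgk}.) We split \eqref{split} into two parts accordingly.

\medskip
\noindent\emph{Tuples not of full rank.}
Fix $\gamma'<\gamma$ that exceeds $\gamma_j$ for all $j<k$. We claim that these tuples satisfy
\begin{equation}\label{lowrank}
\sum_{\bb}g([\bb])e^{-|\sigma(T')|}\ll e^{\gamma'H},
\end{equation}
with a constant independent of $H$. If $k=1$, the only tuple is $b_1=1$, and it contributes at most $\exp(-e^H)$. If $k\ge2$, the vectors attached to $\bb$ lie in one of $O(1)$ hyperplanes through the origin. On a given hyperplane, some coordinate $i$ is a linear function of the others. So $b_i$ is determined by the other entries of $\bb$, and it divides their least common multiple. Deleting this entry preserves admissibility and does not increase $|\sigma(T')|$. Thus \eqref{lowrank} follows from \eqref{F-bound} for $k-1$, with exponent $\gamma'$.

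By \eqref{lowrank} and the inductive hypothesis, these tuples contribute $\ll Be^{(\gamma'-\gamma)H}(T/t)^\gamma$ to \eqref{split}. We choose $H$ so large that their contribution is at most $\frac12Be^{-K_0}(T/t)^\gamma$.

\medskip
\noindent\emph{Tuples of full rank.}
For any intervals $U_1,\dots,U_k$ of length $t$, we claim that
\begin{equation}\label{local}
\sum_{\substack{\bb\in\CT(T',T)\text{ of full rank}\\ \log b_i\in U_i\ (1\le i\le k)}}g([\bb])\ll_H(t/T)^k .
\end{equation}
Single out $k$ prime factors of $[\bb]$ whose vectors are linearly independent. There are $O(1)$ choices for these vectors. The choices of all the other primes and their vectors have total weight at most $\prod_{T'<\log p\le T}(1+mg(p))\ll_H1$. Once these choices are made, inverting a $k\times k$ matrix confines the logarithm of each of the $k$ special primes to an interval of length $O(t)$ within $(T',T]$. By Chebyshev's bound, each of them contributes a factor $O(t/T')$. This proves \eqref{local}.

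Expand $F_k(t,T';\sigma(T'))$ in \eqref{split} as a sum over $\ba\in\CT(t,T')$. Sort the terms by the start $(y,\eta)$ of the whole path, recording $\eta$ and the vector $r\in\N^k$ with $r_i-1<y_i\le r_i$. By monotonicity, the path of $\ba$ from $(r,\eta)$ is admissible. Given $\ba$ and $r$, each $\log b_i$ lies in a fixed interval of length $t$, because the whole path ends at $\sigma$. By \eqref{local} and Proposition \ref{transfer}(i), the tuples of full rank contribute
\[
\ll_H\sum_{r\in\N^k}e^{-\max_ir_i}\big(\max_ir_i\big)^A(T/t)^{m-\nu}(t/T)^k\ll(T/t)^{\gamma_k}.
\]
Since $\gamma_k\le\gamma$, this is at most $\frac12Be^{-K_0}(T/t)^\gamma$ if $B$ is large enough. Adding the two contributions proves \eqref{F-bound}. \qed

\section{Proof of Proposition \ref{lower}}\label{sec:lower}

Proposition \ref{transfer}(ii) supplies the small prime factors of our tuples. The following lemma supplies the large ones.

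\begin{lemma}\label{top}
Fix $1\le\alpha<\alpha'$. There is $C_0=C_0(\alpha,\alpha')$ such that the following holds for every fixed $C_1$ and all large $T$. Let $2\le t\le T$ and $C_0T\le R\le C_1T$. Consider the squarefree $n$ with $\omega(n)$ of a prescribed parity, with $R\le\log n\le R+t/2$, and with $\alpha T<\log p\le\alpha'T$ for all $p|n$. The sum of $1/n$ over these $n$ is $\gg_{\alpha,\alpha',C_1}t/T$.
\end{lemma}

\begin{proof}
Put $\ell=(\alpha'-\alpha)T$. If $C_0$ is large, there is an integer $N\ge2$ of the prescribed parity such that $R/N$ lies in the middle third of $(\alpha T,\alpha'T)$. Note that $N\le C_1$. Choose $N-1$ distinct primes with $|\log p-R/N|\le\ell/(10N)$. By Mertens' estimate, the reciprocals of their products have sum $\gg1$.

The logarithm of the last prime must lie in an interval of length $t/2$ whose left endpoint is within $\ell/10$ of $R/N$. The initial part of this interval, of length $\min(t/2,\ell/10)\ge1$, lies inside $(\alpha T,\alpha'T]$. By the Prime Number Theorem, the corresponding primes have reciprocal sum $\gg t/T$, even after we exclude those already chosen. Each $n$ arises at most $N!$ times.
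\end{proof}

Put $t=\log q$ and $T=c\log z$, where $c>0$ is small. We take $q_0$ large in terms of $c$. Divide the interval $(T,(1+\delta/(4\beta))T]$ into equal parts $V_0,\dots,V_k$. Let $C_0$ be a constant for which Lemma \ref{top} applies to all these parts, and put $C_2=C_0+K+\beta+4$. Neither constant depends on $c$. We construct $d_i=a_ibn_i$ in three steps.

First, choose $\ba$ in the set $\CB$ of Proposition \ref{transfer}(ii), with $g(p)=1/p$. Then $\log a_i\le(K+2)T$.

Second, choose a squarefree $b$, composed of primes with $\log p\in V_0$, such that
\[
(C_2-\tfrac12)T\le\log(D/b)\le C_2T .
\]
For small $c$, Lemma \ref{top} with $t=T$ and $C_1=s/c$ shows that $\sum1/b\gg_c1$.

Third, for $1\le i\le k$ choose a squarefree $n_i$, composed of primes with $\log p\in V_i$, such that $\omega(d_i)+1$ is constrained and
\[
y_i\coloneqq\frac{\log(D/d_i)}{t}\in[\beta+\tfrac12,\beta+1].
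\]
The last condition says that $R_i\le\log n_i\le R_i+t/2$, where $R_i=\log(D/(a_ib))-(\beta+1)t$. We have $C_0T\le R_i\le C_2T$, so Lemma \ref{top} gives $\sum1/n_i\gg t/T$.

Consider the path of $\bd$ from $(y,0)$. By the choice of $\CB$, the quantity $w\,\xi(\sigma(w))$ is at least $1$ on $[t,T]$ and at least $\delta T/2$ at $w=T$. It does not decrease at a jump, and it decreases at rate at most $\beta$ between jumps. So it remains at least $\delta T/4\ge1$ up to $w=(1+\delta/(4\beta))T$. By Lemma \ref{chains}(iii), we have $\bd\in\CA(q)^k$. Moreover, if $c$ is small in terms of $\eps$, then
\[
q^3[\bd]\le q^3b\,(D/b)^k\le De^{(kC_2+3)T}\le D^{1+\eps}.
\]

Different choices give different tuples, and $[\bd]=[\ba]\,b\,n_1\cdots n_k$. The sum of $1/[\bd]$ over the tuples constructed is therefore
\[
\gg_\eps(T/t)^{m-\nu}(t/T)^k\asymp_\eps\Big(\frac{\log z}{\log q}\Big)^{\gamma_k},
\]
as required. \qed

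\section{Proof of Proposition \ref{exponents}}\label{sec:exponents}

\begin{proof}[Proof of (i)]
By Proposition \ref{survival}, uniformly for bounded $\beta$ and for $u\ge1$,
\[
\nu_k(\beta)=-\frac1u\log\P_{\sigma_*}(\tau>u)+O(1/u).
\]
For continuity, it thus suffices to show that this probability is continuous in $\beta$ for fixed $u\ge1$. For fixed clocks, $\inf_{v\le u}\xi(\sigma_v)$ is a continuous function of $\beta$. For given $\beta$, it can vanish only if some $y_i$ equals $\beta-1+\eta_i$ just before a ring or at time $u$. This has probability zero, because the ring times have continuous distributions and $\beta e^{-u}<\beta-1$. Continuity now follows from dominated convergence.

Next let $\beta<\beta'$, and mark with a prime the objects attached to $\beta'$. Start the process at $\sigma_*'$, and let $\ell=\lceil\log K'\rceil$. For each multiple $j$ of $\ell$ with $0\le j\le n-\ell$, consider the event that the following three things happen in turn.
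\begin{itemize}
\item We have $\tau'>j$ and $\sigma_j\in\CK'$.
\item No clock rings until $\xi$ has fallen to $(\beta'-\beta)/2$. This takes time at most $\ell$.
\item The margin $\xi$ then stays positive up to time $n$.
\end{itemize}
By \eqref{surv-low} and \eqref{harnack}, this event has probability $\gg e^{-\nu'j-\nu(n-j)}$. It implies that $\tau>n$ and $j<\tau'\le j+\ell$, so the events for different $j$ are disjoint. If $\nu'\le\nu$, we obtain $\P(\tau>n)\gg ne^{-\nu n}$, which contradicts \eqref{surv-up}. Hence $\nu'>\nu$.
\end{proof}

\begin{proof}[Proof of (ii)]
Write $\sigma^I$ for the state obtained from $\sigma$ when clock $I$ rings. The generator of the process is
\[
\CL h(\sigma)=-\sum_iy_i\frac{\partial h}{\partial y_i}(\sigma)+\sum_{I\ne\emptyset}\big(h(\sigma^I)-h(\sigma)\big).
\]
We apply Dynkin's formula to three test functions of polynomial growth. They play a role similar to that of the adjoint functions in \cite{rosser}.

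For $k=1$ and $\beta=2$, take
\[
h(y,0)=(y-1)^2,\qquad h(y,1)=y(y-2).
\]
For $k=2$ and $\beta=3+1/\sqrt2$, take
\[
h=(y_1-2)(y_2-2)-\tfrac12 .
\]
In both cases a direct calculation gives $\CL h=-2h$. Also $h\ge0$ whenever $\xi\ge0$, and $h\gg1$ on $\CK$. Since $\xi(\sigma_\tau)=0$, the process $e^{2u}h(\sigma_u)$ stopped at $\tau$ is a non-negative martingale. Hence $\P_{\sigma_*}(\tau>u,\ \sigma_u\in\CK)\ll e^{-2u}$, and $\nu\ge2$ by \eqref{surv-low}. As $\gamma_1=-\nu_1$ and $\gamma_2=1-\nu_2$, the first two claims follow.

Now let $k=2$ and $\beta=2$. On the region $y_1,y_2\ge2$, put
\[
P=(y_1-2)(y_2-2),\qquad S=y_1+y_2-4,\qquad\psi(S)=(S+1)^{-1/3},\qquad h=P\psi(S).
\]
Then
\[
\CL h=-(5P+2S)\psi(S)-(S+4)P\psi'(S)+(2P+S)\psi(S+1)+(P+S+1)\psi(S+2).
\]
By convexity, $\psi(S+j)\ge\psi(S)+j\psi'(S)$ for $j=1,2$. Therefore
\[
\CL h\ge(1-2P)\psi(S)+(3S+2-SP)\psi'(S)=\Big(-2P+\frac{1+SP}{3(S+1)}\Big)\psi(S),
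\]
and so
\[
\CL h+\frac74h\ge\frac{4-P(3-S)}{12(S+1)}\,\psi(S)\ge0 .
\]
In the last step we used $0\le P\le S^2/4$ and $S^2(3-S)\le4$.

Start the process at $y_1=y_2=3$, and let $\tau_0$ be the first time that $\min(y_1,y_2)=2$. Then $\tau_0\le\tau$ and $h(\sigma_{\tau_0})=0$. The process $e^{7u/4}h(\sigma_u)$ stopped at $\tau_0$ is a submartingale. Since $h\le|\sigma|^2$, we deduce from \eqref{surv-up} that
\[
1\ll e^{7u/4}\,\E\big[h(\sigma_u)\one\{\tau_0>u\}\big]\ll e^{(7/4-\nu)u}.
\]
Hence $\nu_2(2)\le7/4$, that is, $\gamma_2(2)\ge-3/4$.
\end{proof}

\begin{proof}[Proof of (iii)]
In this proof all implied constants are absolute. Put
\[
\Lambda(a)=\Lambda_k(a)\coloneqq\sum_{I\subseteq\{1,\dots,k\}}e^{a|I|/k}=(1+e^{a/k})^k=2^ke^{a/2}\cosh^k\Big(\frac a{2k}\Big),
\]
and let $a_k$ minimize $\Lambda(a)/a$. The function $e^{a/2}/a$ has its minimum $e/2$ at $a=2$, and $\cosh^k(1/k)=1+O(1/k)$. So $c_k=e2^{k-1}(1+O(1/k))$ and $a_k\to2$. At the minimum we have $\Lambda'(a_k)=\Lambda(a_k)/a_k=c_k$. Also $\Lambda_k(a)=e^a(1+e^{-a/k})^k$ increases with $k$, and hence so does $c_k$.

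Let $\bar y$ be the average of $y_1,\dots,y_k$, and let $Z_u$ be the sum of $|I|/k$ over all rings up to time $u$. Then
\begin{equation}\label{Z}
Z_u=\bar y(u)-\bar y(0)+\int_0^u\bar y(v)\,dv,\qquad\E e^{aZ_u}=e^{(\Lambda(a)-2^k)u}.
\end{equation}
If $\tau>u$, then $Z_u\ge(\beta-1)u-\bar y(0)$. Markov's inequality and \eqref{surv-low} give $\nu\ge a(\beta-1)-\Lambda(a)+2^k$, that is,
\[
\gamma_k(\beta)\le\Lambda(a)-a(\beta-1)-k-1 .
\]
Taking $a=a_k$, we see that $\gamma_k(\beta)<-1$ for $\beta\ge c_k+1$. Since $c_j\le c_k$ for $j\le k$, it follows that $E_k(c_k+1)<-1$.

For the last claim, let $k$ be large and $a\in[1,3]$. Let $\mathbb Q$ be the law under which clock $I$ has rate $e^{a|I|/k}$. By symmetry, the number $N_i(u)$ of rings that involve $i$ is then a Poisson process of rate $\rho\coloneqq\Lambda'(a)\asymp2^k$. Put $\Delta=\sqrt{2k\rho}$ and $\beta=\rho-6\Delta$. Start the process with every $y_i=\rho$ and $\eta_i=0$, so that
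\[
y_i(u)-\rho=\int_0^ue^{v-u}\,d\big(N_i(v)-\rho v\big).
\]
Let $\Omega_n$ be the event that $|N_i(j+v)-N_i(j)-\rho v|\le\Delta$ for all $i$, all integers $0\le j<n$ and all $v\in[0,1]$. For each $j$, Kolmogorov's maximal inequality bounds the probability of failure by $k\rho/\Delta^2=1/2$. Hence $\mathbb Q(\Omega_n)\ge2^{-n}$.

On $\Omega_n$, integrating by parts over each unit interval gives
\[
|y_i(u)-\rho|\le2\Delta\Big(1+\sum_{j\ge0}e^{-j}\Big)<6\Delta\qquad(0\le u\le n).
\]
So $\tau>n$, and $Z_n\le(\rho+6\Delta)n+6\Delta$ by \eqref{Z}. Up to time $n$, the density of $\P$ with respect to $\mathbb Q$ is $\exp(-aZ_n+(\Lambda(a)-2^k)n)$. Comparing the resulting lower bound for $\P(\tau>n)$ with \eqref{surv-up}, and letting $n\to\infty$, we find that $\nu\le\log2+a(\rho+6\Delta)-\Lambda(a)+2^k$. Hence
\begin{equation}\label{tilt}
\gamma_k(\rho-6\Delta)\ge\Lambda(a)-a\Lambda'(a)-18\Delta-k-2 .
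\end{equation}

The function $\Lambda(a)-a\Lambda'(a)$ vanishes at $a_k$. Its derivative is $-a\Lambda''(a)$, and $\Lambda''\asymp2^k$ on $[1,3]$. Take $a=a_k-C'\sqrt{k2^{-k}}$, where $C'$ is a large absolute constant. Since $\Delta\asymp\sqrt{k2^k}$, the right side of \eqref{tilt} is then positive. On the other hand,
\[
\rho-6\Delta=\Lambda'(a_k)-O\big(\sqrt{k2^k}\big)=c_k-O\big(\sqrt{k2^k}\big).
\]
As $\gamma_k$ is decreasing, the claim follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{qsd}
N.~Champagnat and D.~Villemonais,
\emph{General criteria for the study of quasi-stationarity.}
Electron. J. Probab. 28 (2023), Paper No. 22.

\bibitem{fgk}
K.~Ford, B.~Green and D.~Koukoulopoulos,
\emph{Equal sums in random sets and the concentration of divisors.}
Invent. Math. 232 (2023), 1027--1160.

\bibitem{fried-short}
J.~B.~Friedlander,
\emph{Sifting short intervals, I and II.}
Math. Proc. Cambridge Philos. Soc. 91 (1982), 9--15, and 92 (1982), 381--384.

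\bibitem{fried-moments}
\bysame,
\emph{Moments of sieve weights.}
Math. Ann. 267 (1984), 101--106.

\bibitem{fried-new}
\bysame,
\emph{A weaker but simpler sieve inequality.}
Preprint (2026), arXiv:2607.05707.

\bibitem{opera}
J.~B.~Friedlander and H.~Iwaniec,
\emph{Opera de cribro.}
Colloquium Publications, 57. American Mathematical Society, Providence, RI, 2010.

\bibitem{dickman}
D.~Grahovac, A.~Kovtun, N.~N.~Leonenko and A.~Pepelyshev,
\emph{Dickman type stochastic processes with short- and long-range dependence.}
arXiv:2408.11521 (2024).

\bibitem{gkm}
A.~Granville, D.~Koukoulopoulos and J.~Maynard,
\emph{Sieve weights and their smoothings.}
Ann. Sci. \'Ec. Norm. Sup\'er. (4) 54 (2021), 1089--1177.

\bibitem{rosser}
H.~Iwaniec,
\emph{Rosser's sieve.}
Acta Arith. 36 (1980), 171--202.

\bibitem{matomaki}
K.~Matom\"aki,
\emph{Almost primes in almost all very short intervals.}
J. Lond. Math. Soc. (2) 106 (2022), 1061--1097.

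\bibitem{tenenbaum}
G.~Tenenbaum,
\emph{Introduction to analytic and probabilistic number theory.}
Third edition. Graduate Studies in Mathematics, 163. American Mathematical Society, Providence, RI, 2015.

\end{thebibliography}
\end{document}
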